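\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,tikz,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\PLP}{\mathrm{PLaur}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Vandermonde argument for the matroidal Brion formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck, Klivans, and Ross used a matroid $\M$ to weight the vertex terms in Brion's Formula for generalized permutohedra. They proved that the weighted sum $Q_\M(f)$ is a Laurent polynomial for every piecewise Laurent polynomial $f$ on the braid fan. We prove this in a few lines: multiplied by the Vandermonde product, $Q_\M(f)$ becomes a signed sum over permutations that vanishes whenever two variables are equal. We also give short derivations of the three by-products of their proof, namely the value of $Q_\M(1)$, Brion's Formula for generalized permutohedra, and a recursive construction of $Q_\M(f)$.
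\end{abstract}

\maketitle

\section{Introduction}

Brion's Formula \cite{brion} recovers the lattice-point enumerator
\[
q(P)\,\coloneqq\sum_{m\in P\cap\Z^n}x^m
\]
of a lattice polytope $P\subset\R^n$ by adding up one rational function for each vertex. If $P$ is a generalized permutohedron, then each permutation $\sigma\in S_n$ selects a vertex $v_P(\sigma)$, and the formula takes the form
\begin{equation}\label{eq:brion}
\sum_{\sigma\in S_n}x^{v_P(\sigma)}Q(C_\sigma)\,=\,q(P),
\qquad\text{where}\qquad
Q(C_\sigma)\,\coloneqq\,\prod_{i=1}^{n-1}\frac{1}{1-\frac{x_{\sigma(i+1)}}{x_{\sigma(i)}}}\,.
\end{equation}
For the segment from $(2,0)$ to $(0,2)$, for instance, it reads
\[
\frac{x_1^2}{1-x_2/x_1}+\frac{x_2^2}{1-x_1/x_2}\,=\,x_1^2+x_1x_2+x_2^2\,.
\]

Beck, Klivans, and Ross \cite{BKR} change the left-hand side of \eqref{eq:brion} in two ways. They replace the vertex monomials by any piecewise Laurent polynomial $f\in\PLP(\Sigma_n)$ on the braid fan, and they insert a weight that depends on the greedy bases $B_\M(\sigma)$ of a matroid $\M$ on $[n]=\{1,\dots,n\}$. (Section~\ref{sec:prerequisites} recalls the definitions.) The result is
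\[
Q_\M(f)\,\coloneqq\sum_{\sigma\in S_n}f_\sigma\,Q(C_\sigma)\,\Lambda_\M(\sigma),
\qquad\text{where}\qquad
\Lambda_\M(\sigma)\,\coloneqq\prod_{i\notin B_\M(\sigma)}(1-x_i)\,.
\]
For loopless $\M$, they show that setting $x_1=\dots=x_n=1$ in $Q_\M(f)$ gives the matroid Euler characteristic of Larson, Li, Payne, and Proudfoot \cite{LLPP}. This evaluation makes sense because of their main theorem, which is the subject of the present note.

\begin{theorem}[{\cite[Theorem~1.1]{BKR}}]\label{thm:main}
If $\M$ is a matroid on $[n]$ and $f\in\PLP(\Sigma_n)$, then
\[
Q_\M(f)\,\in\,\Z[x_1^{\pm1},\dots,x_n^{\pm1}]\,.
\]
\end{theorem}

The proof in \cite{BKR} is an induction on $n$ that uses four lemmas and treats loops, coloops, and other elements separately. As is pointed out there, the theorem can also be deduced from Brion's Formula for virtual polytopes \cite{PK}, or from $K$-theoretic localization on the permutohedral variety \cite[Theorem~10.2(a)]{BEST}. The shortest earlier elementary route that we know is through a theorem of Guillemin and Zara on torus actions on graphs \cite[Theorem~1.1]{GZ}, applied to the edge graph of the permutohedron. For each possible pole, they separate the summands that have this pole from those that do not, and pair the former along edges. They then match up the remaining edge weights at the two ends of each edge, add the paired fractions, and check that the resulting numerator cancels the pole. A coprimality argument finishes their proof.

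In Section~\ref{sec:polynomiality} we prove Theorem~\ref{thm:main} by making one substitution in one Laurent polynomial. We keep the idea of pairing terms and the final coprimality step from \cite{GZ}. The other steps disappear if one first multiplies by $\Delta=\prod_{i<j}(x_i-x_j)$, because the fractions $Q(C_\sigma)$ then become signed, permuted copies of a single polynomial. There are no poles to sort, no weights to match, and no fractions to add, and no induction is needed.

Multiplying by $\Delta$ is a classical device. Postnikov uses it for divided symmetrization \cite[Proposition~3.4]{postnikov}, where the numerator is antisymmetric and hence divisible by $\Delta$. The product of nonadjacent differences that it produces is also familiar: it appears in \cite[Section~3]{NT}, and it represents the permutohedral variety in the cohomology of the flag variety \cite{AT}. Our numerator is in general not antisymmetric. What we observe is that antisymmetry in $x_a$ and $x_b$ is needed only on the hyperplane $x_a=x_b$. On that hyperplane, the nonadjacent differences kill exactly those pairs of terms about which the piecewise condition says nothing.

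The induction in \cite{BKR} has three by-products, and all three can be kept at little cost.

\subsection{Evaluations}

The first two are the formula $Q_\M(1)=\prod_{a\text{ a loop}}(1-x_a)$ and a proof of \eqref{eq:brion}. We obtain them in Corollaries~\ref{cor:one} and~\ref{cor:brion}, by counting degrees and by expanding geometric series. Together with Theorem~\ref{thm:main}, these are the only results of \cite[Section~3]{BKR} on which the rest of that paper depends.

\subsection{Recursion}

The third is an explicit construction of $Q_\M(f)$ that removes one element of the ground set at a time.

\begin{theorem}[{\cite[Proposition~3.2]{BKR}}]\label{thm:recursion}
Let $n\geq2$, let $\M$ be a matroid on $[n]$, and let $f\in\PLP(\Sigma_n)$. There is an explicit $f'\in\PLP(\Sigma_{n-1})\otimes_\Z\Z[x_n^{\pm1}]$ such that $Q_\M(f)=Q_{\M\setminus\{n\}}(f')$.
\end{theorem}

In Section~\ref{sec:recursion} we give one formula for $f'$ in place of the three in \cite{BKR}, and we verify it without distinguishing loops and coloops. That section is not used in our proof of Theorem~\ref{thm:main}.

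\section{Prerequisites}\label{sec:prerequisites}

In this section, we fix notation, following \cite{BKR} where possible. Throughout, $n\geq1$ and $R\coloneqq\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. Any finite ground set can be relabeled as $[n]$, so we work only with $[n]$.

\subsection{Piecewise Laurent polynomials}

We regard $\sigma\in S_n$ as the word $\sigma(1)\cdots\sigma(n)$ and write $\sigma[i]\coloneqq\{\sigma(1),\dots,\sigma(i)\}$. For $a\neq b$, \emph{setting $x_a=x_b$} means passing to $R/(x_a-x_b)$. This quotient is a Laurent polynomial ring in $n-1$ variables, so $x_a-x_b$ is prime in $R$.

A family $f=\{f_\sigma\in R:\sigma\in S_n\}$ is a \emph{piecewise Laurent polynomial} on the braid fan $\Sigma_n$ if, whenever $\sigma'$ is obtained from $\sigma$ by exchanging two adjacent letters $a$ and $b$, the elements $f_\sigma$ and $f_{\sigma'}$ agree upon setting $x_a=x_b$. These families form a ring $\PLP(\Sigma_n)$.

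\subsection{Matroids}

Let $\M$ be a matroid on $[n]$ with rank function $\rk$; see \cite{oxley}. The \emph{greedy basis} of $\sigma\in S_n$ is
\[
B_\M(\sigma)\,\coloneqq\,\{\sigma(i):\rk(\sigma[i])>\rk(\sigma[i-1])\}\,.
\]
Adding an element to a set raises its rank by $0$ or $1$, so $|B_\M(\sigma)|=\rk([n])$ for every $\sigma$. A \emph{loop} is an element of rank $0$. A loop lies in no greedy basis, and any other element lies in $B_\M(\sigma)$ whenever it is the first letter of $\sigma$. The \emph{deletion} $\M\setminus\{n\}$ is obtained by restricting $\rk$ to subsets of $[n-1]$.

\subsection{Generalized permutohedra}

This subsection is needed only for Corollary~\ref{cor:brion}. Write $e_T\coloneqq\sum_{i\in T}e_i$. Given $\sigma\in S_n$, every $u\in\Z^n$ with coordinate sum $0$ can be written uniquely as
\begin{equation}\label{eq:coordinates}
u\,=\,\sum_{i=1}^{n-1}k_i\,(e_{\sigma(i+1)}-e_{\sigma(i)}),
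\qquad\text{namely with}\qquad k_i=-u\cdot e_{\sigma[i]}\in\Z\,.
\end{equation}
A lattice polytope $P\subset\R^n$ is a \emph{generalized permutohedron} if, for each $\sigma$, one vertex $v_P(\sigma)$ maximizes on $P$ all the functionals $w$ with $w_{\sigma(1)}\geq\dots\geq w_{\sigma(n)}$. Taking $w=e_{\sigma[i]}$ and $w=-e_{[n]}$ gives
\begin{equation}\label{eq:maximal}
(v_P(\sigma)-m)\cdot e_{\sigma[i]}\,\geq\,0\qquad\text{for all }m\in P,\text{ with equality when }i=n\,.
\end{equation}
If $\sigma'$ is obtained from $\sigma$ by exchanging adjacent letters $a$ and $b$, then the two words share all but one of their initial sets. By \eqref{eq:coordinates} and \eqref{eq:maximal}, $v_P(\sigma')-v_P(\sigma)$ is then an integer multiple of $e_a-e_b$. Hence $\{x^{v_P(\sigma)}\}\in\PLP(\Sigma_n)$.

\section{Polynomiality}\label{sec:polynomiality}

In this section, we prove Theorem~\ref{thm:main} and then derive the two evaluations. Define
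\[
\Delta\,\coloneqq\prod_{i<j}(x_i-x_j)
\qquad\text{and}\qquad
G_\sigma\,\coloneqq\,x_{\sigma(1)}\cdots x_{\sigma(n-1)}\prod_{i+1<j}(x_{\sigma(i)}-x_{\sigma(j)})\,.
\]
We have $\prod_{i<j}(x_{\sigma(i)}-x_{\sigma(j)})=\sgn(\sigma)\Delta$, and the factors with $j=i+1$ make up the denominator of $Q(C_\sigma)=\prod_{i=1}^{n-1} x_{\sigma(i)}/(x_{\sigma(i)}-x_{\sigma(i+1)})$. Thus $Q(C_\sigma)=\sgn(\sigma)\,G_\sigma/\Delta$, and Theorem~\ref{thm:main} can be restated as follows.

\begin{theorem}\label{thm:restated}
If $\M$ is a matroid on $[n]$ and $f\in\PLP(\Sigma_n)$, then
\[
N\,\coloneqq\,\Delta\cdot Q_\M(f)\,=\sum_{\sigma\in S_n}\sgn(\sigma)\,f_\sigma\,\Lambda_\M(\sigma)\,G_\sigma
\]
is divisible by $\Delta$ in $R$.
\end{theorem}

The matroid enters only through the next observation, which is mentioned in the introduction of \cite{BKR}.

\begin{lemma}\label{lem:weight}
The family $\{\Lambda_\M(\sigma)\}$ is a piecewise Laurent polynomial.
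\end{lemma}

\begin{proof}
Exchanging adjacent letters $a$ and $b$ does not change the set of letters that precede any other letter. So the two greedy bases agree outside $\{a,b\}$. As they have the same size, they omit equally many of $a$ and $b$, and the two products agree upon setting $x_a=x_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restated}]
Fix $a<b$ and set $x_a=x_b$. Pair each word $\sigma$ with the word $\sigma'$ obtained by exchanging the letters $a$ and $b$. Then $\sgn(\sigma')=-\sgn(\sigma)$, and $G_{\sigma'}=G_\sigma$ because $x_{\sigma'(i)}=x_{\sigma(i)}$ for all $i$. If $a$ and $b$ are not adjacent in $\sigma$, then $G_\sigma=0$. If they are adjacent, then $f_{\sigma'}\Lambda_\M(\sigma')=f_\sigma\Lambda_\M(\sigma)$. Either way, the two terms of $N$ add up to zero.

Hence $N$ is divisible by every $x_a-x_b$. These are pairwise nonassociate primes of $R$, so $N$ is divisible by their product $\Delta$.
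\end{proof}

Figure~\ref{fig:pairing} shows the cancellation for $n=3$, where $G_\sigma=x_{\sigma(1)}x_{\sigma(2)}(x_{\sigma(1)}-x_{\sigma(3)})$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.2]
\draw[fill=green!15] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw[line width=2pt] (60:1)--(120:1);
\draw[line width=2pt] (240:1)--(300:1);
\draw[dashed,gray] (0,-1.2)--(0,1.2);
\foreach \t in {60,120,240,300} \fill (\t:1) circle (2pt);
\foreach \t in {0,180} \draw[fill=white] (\t:1) circle (2pt);
\node[above left] at (120:1) {\small $123$};
\node[above right] at (60:1) {\small $213$};
\node[right] at (0:1.05) {\small $231$};
\node[below right] at (300:1) {\small $321$};
\node[below left] at (240:1) {\small $312$};
\node[left] at (180:1.05) {\small $132$};
\end{tikzpicture}
\caption{Setting $x_1=x_2$. The terms at the white vertices vanish, and the terms at the ends of each thick edge cancel.}\label{fig:pairing}
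\end{figure}

The same numerator determines $Q_\M(1)$.

\begin{corollary}\label{cor:one}
If $L$ is the set of loops of $\M$, then $Q_\M(1)=\prod_{a\in L}(1-x_a)$.
\end{corollary}

\begin{proof}
For $f=1$, the numerator $N$ is a polynomial. No variable divides $\Delta$, so the Laurent polynomial $Q_\M(1)=N/\Delta$ is a polynomial too. In the variable $x_a$, the degree of $\Delta$ is $n-1$, and the degree of $G_\sigma$ is $n-1$ if $a=\sigma(1)$ and $n-2$ otherwise.

If $a\notin L$, then $1-x_a$ does not occur in $\Lambda_\M(\sigma)$ when $a=\sigma(1)$. So $\deg_{x_a}N\leq n-1$, and $Q_\M(1)$ does not involve $x_a$. If $a\in L$, then $\deg_{x_a}N\leq n$, and $1-x_a$ divides $N$ but not $\Delta$. Therefore $Q_\M(1)=c\prod_{a\in L}(1-x_a)$ for a constant $c$.

To find $c$, put $x_i=t^i$ and let $t\to0$. Every $\Lambda_\M(\sigma)$ tends to $1$. The $i$th factor of $Q(C_\sigma)$ tends to $1$ if $\sigma(i)<\sigma(i+1)$ and to $0$ otherwise. Only the identity permutation survives, and $c=1$.
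\end{proof}

For Brion's Formula, we expand all the fractions in a common direction, as in the formula of Lawrence and Varchenko (see \cite{BHS}, and compare \cite[Theorem~1.4]{GZ} and \cite[Proposition~3.5]{postnikov}).

\begin{corollary}\label{cor:brion}
Equation~\eqref{eq:brion} holds for every generalized permutohedron $P\subset\R^n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} for the matroid whose only basis is $[n]$, the left-hand side of \eqref{eq:brion} lies in $R$. However the coordinates are numbered, we may therefore find its coefficients by expanding each summand in the ring $\Z[[x_2/x_1,\dots,x_n/x_{n-1}]][x_1^{\pm1},\dots,x_n^{\pm1}]$. There, with $y=x_{\sigma(i+1)}/x_{\sigma(i)}$, the factor $1/(1-y)$ equals $\sum_{k\geq0}y^k$ if $\sigma(i)<\sigma(i+1)$, and it equals $-\sum_{k<0}y^k$ otherwise. So $x^m$ occurs in the summand of $\sigma$ exactly when
\[
m-v_P(\sigma)\,=\,\sum_{i=1}^{n-1}k_i\,(e_{\sigma(i+1)}-e_{\sigma(i)})
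\]
for integers with $k_i\geq0$ at the ascents of $\sigma$ and $k_i<0$ at its descents. Its coefficient is then $(-1)^d$, where $d$ is the number of descents.

Let $m\in\Z^n$. If $m\in P$, then by \eqref{eq:coordinates} and \eqref{eq:maximal}, each $m-v_P(\sigma)$ has such an expression with all $k_i\geq0$. Only the identity permutation contributes, and it contributes $1$. If $m\notin P$, choose $w\in\R^n$ with $w\cdot m>w\cdot p$ for all $p\in P$, and number the coordinates so that $w_1\geq\dots\geq w_n$. The sign conditions would force $k_i(w_{\sigma(i+1)}-w_{\sigma(i)})\leq0$ for all $i$, and hence $w\cdot m\leq w\cdot v_P(\sigma)$. So no permutation contributes.
\end{proof}

\section{Recursion}\label{sec:recursion}

In this section, we prove Theorem~\ref{thm:recursion}. Let $n\geq2$. For $\mu\in S_{n-1}$, let $\mu_j\in S_n$ be the word obtained by inserting $n$ so that it occupies position $j$. For $F\in\PLP(\Sigma_n)$, define
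\[
(DF)_\mu\,\coloneqq\,F_{\mu_n}+x_n\sum_{j=1}^{n-1}\frac{F_{\mu_j}-F_{\mu_{j+1}}}{x_n-x_{\mu(j)}}\,.
\]
This lies in $R$, because $\mu_j$ and $\mu_{j+1}$ differ by exchanging the adjacent letters $n$ and $\mu(j)$. The grouping by $\mu$ and the expression $(DF)_\mu$ come from \cite{BKR}, where the latter is called $h_\mu$. We shorten the argument by writing $(DF)_\mu$ as a weighted average and by absorbing the matroid into $F$.

\begin{lemma}\label{lem:average}
For $F\in\PLP(\Sigma_n)$, we have $DF\in\PLP(\Sigma_{n-1})\otimes_\Z\Z[x_n^{\pm1}]$, and
\[
\sum_{j=1}^nF_{\mu_j}\,Q(C_{\mu_j})\,=\,(DF)_\mu\,Q(C_\mu)\qquad\text{for every }\mu\in S_{n-1}\,.
\]
\end{lemma}

\begin{proof}
Put $t_0=0$, $t_n=1$, and $t_j=x_n/(x_n-x_{\mu(j)})$ for $0<j<n$. Summation by parts gives
\begin{equation}\label{eq:average}
(DF)_\mu\,=\,\sum_{j=1}^n(t_j-t_{j-1})\,F_{\mu_j}\,.
\end{equation}
So the stated identity follows from $Q(C_{\mu_j})/Q(C_\mu)=t_j-t_{j-1}$, which is a form of \cite[Lemma~3.5]{BKR}. This is immediate for $j=1$ and $j=n$. For other $j$, with $a=\mu(j-1)$ and $b=\mu(j)$, it reads
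\[
\frac{x_a}{x_a-x_n}\cdot\frac{x_n}{x_n-x_b}\cdot\frac{x_a-x_b}{x_a}\,=\,\frac{x_n}{x_n-x_b}-\frac{x_n}{x_n-x_a}\,.
\]

Now let $\mu'$ be obtained from $\mu$ by exchanging $\mu(i)$ and $\mu(i+1)$, and set $x_{\mu(i)}=x_{\mu(i+1)}$ in \eqref{eq:average}. No denominator vanishes, and $\mu$ and $\mu'$ now give the same $t_j$. The term $j=i+1$ has weight $t_{i+1}-t_i=0$. In every other term the two exchanged letters are still adjacent, so $F_{\mu_j}=F_{\mu'_j}$. Hence $(DF)_\mu=(DF)_{\mu'}$. The substitution does not involve $x_n$, so the coefficient of each power of $x_n$ in $DF$ belongs to $\PLP(\Sigma_{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
For $\sigma\in S_n$, let $\bar\sigma\in S_{n-1}$ be the word $\sigma$ with $n$ erased, and define
\[
f'\,\coloneqq\,DF,\qquad\text{where}\qquad F_\sigma\,\coloneqq\,f_\sigma\,\frac{\Lambda_\M(\sigma)}{\Lambda_{\M\setminus\{n\}}(\bar\sigma)}\,.
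\]
A letter that is spanned by its predecessors in $\bar\sigma$ is also spanned by its predecessors in $\sigma$. So every factor of the denominator occurs in the numerator, and $F_\sigma\in R$. If two adjacent letters $a$ and $b$ of $\sigma$ are exchanged, then $\bar\sigma$ either stays the same or undergoes the same exchange. By Lemma~\ref{lem:weight}, neither $\Lambda_\M(\sigma)$ nor $\Lambda_{\M\setminus\{n\}}(\bar\sigma)$ changes once we set $x_a=x_b$, and the latter remains nonzero. Thus $F\in\PLP(\Sigma_n)$. Multiplying the identity of Lemma~\ref{lem:average} by $\Lambda_{\M\setminus\{n\}}(\mu)$ and summing over $\mu$ gives $Q_\M(f)=Q_{\M\setminus\{n\}}(f')$.
\end{proof}

Applying Theorem~\ref{thm:recursion} again to the coefficient of each power of $x_n$ in $f'$, and so on, we reach a one-element ground set, where there are no denominators. This constructs the Laurent polynomial $Q_\M(f)$ explicitly from $f$ and $\M$.

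\end{document}
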